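# A short proof of the geometric Whitney theorem for metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman, Ivanov, Kurylev, Lassas and Narayanan proved that an almost intrinsic metric space whose $r$-balls are $\delta$-close to Euclidean balls is approximated by a Riemannian manifold with curvature $O(\delta r^{-3})$ and injectivity radius at least $r/2$. We give a short, self-contained proof of the full statement. The manifold is an explicit set of modified distance functions. The only analytic tools are the chain rule, the inverse function theorem and Gronwall's inequality.

## 1. Introduction

Let $(X,d)$ be a metric space. We use the definitions of [5].

- $X$ is *$\delta$-close to $\mathbb R^n$ at scale $r$* if every $r$-ball in $X$ has pointed Gromov–Hausdorff distance less than $\delta$ from the $r$-ball in $\mathbb R^n$. That is, the two balls embed isometrically in a common space in which their Hausdorff distance, and the distance between their centres, are less than $\delta$.
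- $X$ is *$\delta$-intrinsic* if any two points are joined by a *$\delta$-straight $\delta$-chain*. This is a finite sequence $(x_i)$ with $d(x_i,x_{i+1})<\delta$ and $d(x_i,x_j)+d(x_j,x_k)<d(x_i,x_k)+\delta$ for $i<j<k$.
- A map $\Psi:X\to Y$ is a *$(\lambda,\varepsilon)$-quasi-isometry* if its image is $\varepsilon$-dense and $\lambda^{-1}d(a,b)-\varepsilon<d_Y(\Psi(a),\Psi(b))<\lambda d(a,b)+\varepsilon$ for all $a,b$. Two spaces are *$(\lambda,\varepsilon)$-quasi-isometric* if such maps exist in both directions.

**Theorem** ([5, Theorem 1]). *For every $n$ there are $\sigma,C_1,C_2>0$ with the following property. Let $0<\delta<\sigma r$. Let $X$ be a metric space with $\operatorname{diam}X>r$ that is $\delta$-intrinsic and $\delta$-close to $\mathbb R^n$ at scale $r$. Then there is a complete smooth Riemannian $n$-manifold $M$ such that:*

*(i) $X$ and $M$ are $(1+C_1\delta r^{-1},C_1\delta)$-quasi-isometric, and if $X$ is bounded then $d_{GH}(X,M)\le 2C_1\delta r^{-1}\operatorname{diam}X$;*

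*(ii) $|\operatorname{Sec}_M|\le C_2\delta r^{-3}$;*

*(iii) $\operatorname{inj}_M\ge r/2$.*

### Previous work

The only proof of the full statement that I know is the original one in [5]. It uses more than thirty lemmas and has three main parts.

1. An interpolation theorem approximates an almost flat subset of Hilbert space by a submanifold, with estimates for its reach and its normal projection [5, §3].
2. Approximate transition maps give an approximate Whitney embedding of $X$. The interpolation theorem is applied to its image at an auxiliary scale. Charts are then recovered from the normal projection [5, §5].
3. The injectivity radius is estimated using Rauch comparison, Klingenberg's lemma, Kirszbraun's theorem and the Borsuk–Ulam theorem [5, §4].

Cheeger and Colding [3, Appendix] built manifolds from approximate charts in another way, by modifying the transition maps until they satisfy the cocycle condition. Gigli and Violo [6] give a detailed account, and Bate, Hyde and Schul [1] extend the method. These constructions are directed at Reifenberg-type theorems rather than at (ii) and (iii).

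### What is new

The contribution of this paper is the proof. We describe a point by its truncated squared distances to the points of $X$. Each approximate chart then gives a smooth $n$-dimensional sheet of functions on $X$. Near a point $q$, an explicit map pushes all sheets onto the sheet of $q$: compute coordinates from $n+1$ distances, then recompute all distances from those coordinates. We do this successively for the points $q$ of a net. The same maps are applied to every sheet, so sheets that have merged stay merged. Their union is $M$.

There are two savings.

- **We project onto the curved sheets themselves.** In [5] the projections are onto tangent planes, at an auxiliary scale that depends only on $n$. The resulting errors are small constants, and accuracy $O(\delta)$ has to be recovered afterwards. Here every error is $O(\delta)$ from the start. We need no interpolation theorem, auxiliary scale, reach, normal projection or cocycle estimate.
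- **The charts are large.** They have radius $4r/5$, and there is one for every point of $X$. So (iii) follows from the geodesic equation in a single chart.

Several ingredients are borrowed. Composing cut-off projections, so that the composite factors locally through an $n$-dimensional disc, is the idea of [5, §3] and is in the tradition of Reifenberg [8]. Averaging the Euclidean metrics, and passing from small to large distances by chains, follow [5, §5.4 and §2.2]. Embedding by cut-off distance functions is a variant of Kuratowski's embedding that was used by Gromov and Katsuda [4, 7]. Computing coordinates from squared distances is classical trilateration, which also appears in [5, §2.4]. No result of these papers is assumed.

## 2. Conventions

The theorem is invariant under scaling, so we take **$r=100$**. In the proof, $C$ and $C(k)$ denote constants that depend only on $n$, or on $n$ and $k$, and may change from line to line. We assume that $\delta$ is small in terms of $n$.

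Write $B_a$ for the ball of radius $100$ about $a\in X$. Write $D(x,t)$ for an open ball in $\mathbb R^n$, and put $D=D(0,80)$.

Let $\mathbb R^X$ be the space of real functions on $X$, with the topology of pointwise convergence. A map $G$ into $\mathbb R^X$ is a family of real functions $x\mapsto G(x)(y)$, its *components*. Smoothness is meant componentwise. So are all estimates, with constants independent of $y$. We write

- $u\approx v$ if $|u-v|\le C\delta$;
- $G\simeq G'$ on an open set $\Omega\subset\mathbb R^n$ if $\|G-G'\|_{C^k(\Omega)}\le C(k)\delta$ for every $k\ge0$.

We use two facts from calculus.

**(A)** The relation $G\simeq G'$ is preserved by multiplication by a smooth function and by composition with a smooth map $H$, provided the functions involved have all derivatives bounded by constants $C(k)$ on the relevant sets. This follows from the product and chain rules and the identity
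$$H(G)-H(G')=\int_0^1dH\big(G'+t(G-G')\big)\,dt\,(G-G').$$
Each component of every $H$ used below depends on boundedly many real variables.

**(B)** Let $U\subset\mathbb R^n$ be open and convex. Let $h:U\to\mathbb R^n$ be smooth with $\|dh-O\|\le\frac12$ for a fixed orthogonal matrix $O$. Then $h$ is a diffeomorphism onto an open set, and $h(D(x,t))\supset D(h(x),t/2)$ whenever $D(x,t)\subset U$. This is the usual quantitative inverse function theorem.

For each $a\in X$, place $B_a$ and $D(0,100)$ in a common space as in the hypothesis. Send $a$ to $0$, and every other point of $B_a$ to a point of $D(0,100)$ within distance $\delta$ of it. This gives a map $f_a:B_a\to D(0,100)$ with $2\delta$-dense image such that
$$f_a(a)=0,\qquad |f_a(y)-f_a(y')|\approx d(y,y').\tag{1}$$

Fix a maximal set $Q\subset X$ with mutual distances at least $1$. Every point of $X$ is at distance less than $1$ from a point of $Q$. By (1) and Euclidean packing, each $B_a$ contains at most $N=N(n)$ points of $Q$. Since $X$ is $\delta$-intrinsic, any two points of $Q$ are joined by a finite sequence in $Q$ with steps less than $3$. Hence $Q$ is finite or countable, say $Q=\{q_1,q_2,\dots\}$.

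## 3. Construction of the manifold

### Sheets and coordinates

Fix a smooth nondecreasing function $\varphi:\mathbb R\to\mathbb R$ with $\varphi(t)=t$ for $t\le16$ and $\varphi(t)=\varphi(25)$ for $t\ge25$. Define $\Phi:X\to\mathbb R^X$ and $F_a:\mathbb R^n\to\mathbb R^X$ by
$$
\Phi(p)(y)=\varphi\big(d(p,y)^2\big),\qquad
F_a(x)(y)=\begin{cases}\varphi\big(|x-f_a(y)|^2\big),&y\in B_a,\\ \varphi(25),&y\notin B_a.\end{cases}
$$
The components of $F_a$ have all derivatives bounded by constants $C(k)$. Moreover,
$$F_a(x)\approx\Phi(p)\qquad\text{if } d(a,p)<90\text{ and }x\approx f_a(p).\tag{2}$$
At $y\in B_a$ this follows from (1). At $y\notin B_a$ both sides equal $\varphi(25)$.

For $q\in Q$ choose $q^{(1)},\dots,q^{(n)}\in B_q$ with $f_q(q^{(i)})\approx e_i$, where $(e_i)$ is the standard basis. Define $\pi_q:\mathbb R^X\to\mathbb R^n$ by
$$\pi_q(u)_i=\tfrac12\big(1+u(q)-u(q^{(i)})\big).$$
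This imitates the Euclidean identity $x_i=\frac12(1+|x|^2-|x-e_i|^2)$.

For $a\in X$ and $q\in Q$ put
$$U_{aq}=\{x\in D:\ F_a(x)(q)<4\}.$$
If this set is nonempty, then $d(a,q)<83$ and $U_{aq}=D\cap D(f_a(q),2)$. Thus $U_{aq}$ is open and convex, and for fixed $a$ it is nonempty for at most $N$ points $q$.

**Lemma 1.** *On $U_{aq}$, the map $\pi_q\circ F_a$ is affine with linear part within $C\delta$ of an orthogonal matrix, and*
$$F_q\circ\pi_q\circ F_a\simeq F_a .$$

*Proof.* Let $x\in U_{aq}$. Since $d(q,q^{(i)})\approx1$, we have $q^{(i)}\in B_a$ and $|x-f_a(q^{(i)})|<4$. So $\pi_q(F_a(x))=A(x)$, where
$$A(x)_i=\tfrac12\big(1+|x-f_a(q)|^2-|x-f_a(q^{(i)})|^2\big).$$
This formula defines an affine map on $\mathbb R^n$. Its linear part $L$ has rows $f_a(q^{(i)})-f_a(q)$.

For $y\in B_a\cap B_q$, applying (1) to both $f_a$ and $f_q$ gives
$$A(f_a(y))_i\approx\tfrac12\big(1+|f_q(y)|^2-|f_q(y)-e_i|^2\big)=f_q(y)_i.\tag{3}$$
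Taking $y=q^{(j)}$ and $y=q$ and subtracting, we get $LL^{\mathsf T}\approx I$. By polar decomposition, $L\approx O$ for some orthogonal $O$.

It remains to compare the $y$-components of $F_q\circ A$ and $F_a$. If $y\in B_a\cap B_q$, then (3) gives
$$A(x)-f_q(y)\simeq O\big(x-f_a(y)\big)$$
as functions of $x\in U_{aq}$, and we compose both sides with $v\mapsto\varphi(|v|^2)$. Any other $y$ has $d(q,y)>17$. Since $|x-f_a(q)|<2$ and $|A(x)|<3$ on $U_{aq}$, both components are then identically $\varphi(25)$. ∎

### Merging the sheets

Fix a smooth function $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Define $T_q:\mathbb R^X\to\mathbb R^X$ by
$$T_q(u)=u+\theta(u(q))\,\big(F_q(\pi_q(u))-u\big).$$
Its essential property is that
$$T_q(u)=F_q(\pi_q(u))\qquad\text{whenever }u(q)\le2.\tag{4}$$
For $a\in X$ define smooth maps $D\to\mathbb R^X$ by
$$\psi_a^0=F_a|_D,\qquad \psi_a^m=T_{q_m}\circ\psi_a^{m-1}.$$

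**Lemma 2.** *For each $a$, the sequence $(\psi_a^m)_m$ changes at most $N$ times. Moreover $\psi_a^m\simeq F_a$ on $D$, with constants independent of $a$ and $m$.*

*Proof.* Suppose that $G\simeq F_a$ on $D$, and that $\delta$ is so small that $|G-F_a|<1$. Consider
$$T_q\circ G-G=\theta\big(G(\cdot)(q)\big)\,\big(F_q\circ\pi_q\circ G-G\big).$$
At a point $x\in D\setminus U_{aq}$ we have $G(x)(q)>3$, so this difference vanishes near $x$. On $U_{aq}$, (A) and Lemma 1 give
$$F_q\circ\pi_q\circ G\simeq F_q\circ\pi_q\circ F_a\simeq F_a\simeq G.$$
Hence $T_q\circ G\simeq F_a$ on $D$, with new constants that depend only on $n$ and the old constants. If $U_{aq}$ is empty, then $T_q\circ G=G$.

Starting from $G=F_a$, the map and the constants therefore change at most $N$ times. In particular, one bound on $\delta$ in terms of $n$ suffices for all steps. ∎

By Lemmas 1 and 2,
$$\pi_q\circ\psi_a^m\simeq\text{an affine isometry of }\mathbb R^n\qquad\text{on }U_{aq}.\tag{5}$$
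So (B) applies to this map on $U_{aq}$.

Let $\psi_a$ be the final value of the sequence $(\psi_a^m)_m$. Define
$$M=\bigcup_{a\in X}\psi_a(D)\subset\mathbb R^X,\qquad \Psi:X\to M,\quad\Psi(a)=\psi_a(0).$$
The next lemma says that overlapping sheets now coincide exactly.

**Lemma 3.** *For each $z\in M$ there is $p\in X$ such that $z\approx\Phi(p)$ and, for every $a$ with $d(a,p)\le4$,*
$$z=\psi_a(x')\quad\text{for some }x'\approx f_a(p).$$
*If $z=\Psi(b)$, one can take $p=b$.*

*Proof.* Write $z=\psi_b(x)$ with $x\in D$. Choose $p\in B_b$ with $|f_b(p)-x|\le2\delta$, taking $p=b$ if $x=0$. Then $d(b,p)<81$. By (2) and Lemma 2, $\psi_b^m(x)\approx\Phi(p)$ for all $m$. In particular $z\approx\Phi(p)$.

Now let $d(a,p)\le4$. Choose $q=q_m$ with $d(p,q)<1$, and look at the two sheets just before step $m$:
$$u=\psi_b^{m-1}(x),\qquad G=\psi_a^{m-1}.$$
We have $u\approx\Phi(p)\approx G(f_a(p))$, so $\pi_q(u)\approx\pi_q(G(f_a(p)))$. The ball $D(f_a(p),\frac12)$ lies in $U_{aq}$. By (5) and (B), there is $x'\approx f_a(p)$ with
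$$\pi_q(G(x'))=\pi_q(u).$$
Both $u$ and $G(x')$ are $\approx\Phi(p)$, so their values at $q$ are less than $2$. By (4), $T_q(u)=T_q(G(x'))$, that is, $\psi_b^m(x)=\psi_a^m(x')$. Applying $T_{q_{m+1}},T_{q_{m+2}},\dots$ to both sides gives $z=\psi_a(x')$. ∎

**Lemma 4.** *$M$ is a smooth $n$-manifold on which the functions $z\mapsto z(y)$ are smooth. Each $\psi_a$ is a diffeomorphism of $D$ onto an open subset of $M$.*

*Proof.* The sets $W_q=\{z\in M:z(q)<3\}$, $q\in Q$, are open in $M$, and they cover $M$ by Lemma 3. By Lemma 2, $\psi_a^{-1}(W_q)$ is an open subset of $U_{aq}$. On this subset, $\pi_q\circ\psi_a$ is a diffeomorphism onto an open set, by (5) and (B). In particular, every $\psi_a$ is injective.

If $z\in W_q$, the point $p$ of Lemma 3 satisfies $d(p,q)<2$, so $z\in\psi_q(D)$. Thus $\psi_q$ maps $V=\psi_q^{-1}(W_q)$ bijectively onto $W_q$. Put $h=\pi_q\circ\psi_q|_V$. Then $\pi_q:W_q\to h(V)$ is a homeomorphism with inverse $\psi_q\circ h^{-1}$.

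Take these maps $\pi_q|_{W_q}$ as charts. Their inverses have smooth components, so the functions $z\mapsto z(y)$ and the transition maps are smooth. There are countably many charts, and $M\subset\mathbb R^X$ is Hausdorff. Hence $M$ is a smooth manifold. In these charts $\psi_a$ is represented by the maps $\pi_q\circ\psi_a$, so it is an injective local diffeomorphism. ∎

## 4. Proof of the theorem

### The metric and its curvature

Let $g_0$ be the Euclidean metric. On $M$ define
$$
w_q(z)=\frac{\theta(z(q))}{\sum_{q'\in Q}\theta(z(q'))},\qquad g=\sum_{q\in Q}w_q\,\pi_q^*g_0 .
$$
The denominator is at least $1$, because $z\approx\Phi(p)$ for some $p$. On $\psi_a(D)$, each sum has at most $N$ nonzero terms. By Lemma 2, the functions $w_q\circ\psi_a$ have derivatives bounded by constants $C(k)$, and they vanish near every point of $D\setminus U_{aq}$. So (5) gives
$$\psi_a^*g-g_0=\sum_q(w_q\circ\psi_a)\big((\pi_q\circ\psi_a)^*g_0-g_0\big)\simeq0\qquad\text{on }D.\tag{6}$$
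Hence $g$ is a smooth Riemannian metric with $|\operatorname{Sec}|\le C\delta$. This proves (ii).

### Completeness and injectivity radius

Let $z\in M$. By Lemma 3 with $a=p$, we have $z=\psi_p(x_0)$ with $x_0\approx0$. Work in $D$ with the metric $\psi_p^*g$. By (6), its Christoffel symbols $\Gamma$ and their first derivatives are bounded by $C\delta$.

For $|v|<70$, let $\gamma_v$ be the geodesic with $\gamma_v(0)=x_0$ and $\dot\gamma_v(0)=v$. Its $g$-speed is constant, so its Euclidean speed is less than $71$ while it is in $D$. It therefore exists and stays in $D(0,72)$ for $0\le t\le1$.

Differentiate the equation $\ddot\gamma_v=-\Gamma(\gamma_v)(\dot\gamma_v,\dot\gamma_v)$ with respect to $v$. The matrix $J=\partial\gamma_v/\partial v$ satisfies
$$\|\ddot J\|\le C\delta\big(\|J\|+\|\dot J\|\big),\qquad J(0)=0,\quad\dot J(0)=I.$$
Gronwall's inequality bounds $J$ and $\dot J$ by $C$ on $[0,1]$. Hence $\ddot J\approx0$ and $J(1)\approx I$. By (B), $v\mapsto\gamma_v(1)$ is a diffeomorphism of $D(0,70)$ onto an open subset of $D$.

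By Lemma 4 and (6), it follows that $\exp_z$ is defined on the $g$-ball of radius $60$ in $T_zM$ and maps it diffeomorphically onto an open set. This holds for every $z$. So every geodesic extends indefinitely, $M$ is complete, and $\operatorname{inj}_M\ge60>r/2$. This proves (iii).

### Small distances

By (6), $\psi_a$ changes lengths of curves by a factor between $1-C\delta$ and $1+C\delta$. For $0<t<80$, the set $\psi_a(\overline{D(0,t)})$ is compact, hence closed in $M$. So a curve starting at $\Psi(a)$ cannot leave $\psi_a(D(0,t))$ without first meeting the image of the sphere $|x|=t$. Consequently
$$d_M(\Psi(a),\psi_a(x))\approx|x|\ \text{ for }x\in D,\qquad d_M(\Psi(a),z)>70\ \text{ for }z\notin\psi_a(D).\tag{7}$$
Together with Lemma 3 for $a=p$, this shows that $\Psi(X)$ is $C\delta$-dense in $M$.

We claim that
$$d_M(\Psi(a),\Psi(b))\approx d(a,b)\qquad\text{whenever either side is at most }2.\tag{8}$$
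If $d(a,b)\le4$, Lemma 3 gives $\Psi(b)=\psi_a(x)$ with $|x|\approx d(a,b)$, and (7) applies. Suppose instead that $d_M(\Psi(a),\Psi(b))\le2$. By (7), $\Psi(b)=\psi_a(x)$ with $|x|<3$. Thus $\Phi(b)\approx F_a(x)$. Evaluating at $a$ gives $\varphi(d(a,b)^2)\approx|x|^2<9$. So $d(a,b)<4$, and we are in the first case.

### Large distances

We show that for all $a,b\in X$,
$$
\begin{aligned}
d_M(\Psi(a),\Psi(b))&\le(1+C\delta)\,d(a,b)+C\delta,\\
d(a,b)&\le(1+C\delta)\,d_M(\Psi(a),\Psi(b))+C\delta.
\end{aligned}\tag{9}
$$

The first inequality follows from (8) if $d(a,b)\le2$. Otherwise take a $\delta$-straight $\delta$-chain from $a$ to $b$, and let $a'$ be its first point with $d(a,a')\ge1+\delta$. Then $d(a,a')<1+2\delta$. By (8) and straightness,
$$d_M(\Psi(a),\Psi(a'))\le1+C\delta,\qquad d(a',b)<d(a,b)-1.$$
Induction on $\lceil d(a,b)\rceil$ gives the first inequality with a fixed $C$. In particular, $M$ is connected.

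For the second inequality, let $\ell=d_M(\Psi(a),\Psi(b))$. Cut a minimizing geodesic between these points into $\lfloor\ell\rfloor+1$ equal arcs. Replace each interior division point by a point of $\Psi(X)$ within $C\delta$ of it. Applying (8) to consecutive points and summing gives $d(a,b)\le\ell+C\delta(\ell+1)$.

By (9) and density, $\Psi$ is a $(1+C\delta,C\delta)$-quasi-isometry. For $z\in M$ choose $\Theta(z)\in X$ with $d_M(\Psi(\Theta(z)),z)\le C\delta$. Then (9) gives the quasi-isometry inequalities for $\Theta$, with a larger $C$. It also gives $d(\Theta(\Psi(a)),a)\le C\delta$, so $\Theta$ has $C\delta$-dense image. Hence, for a suitable $C_1$, the spaces $X$ and $M$ are $(\lambda,\varepsilon)$-quasi-isometric with $\lambda=1+C_1\delta r^{-1}$ and $\varepsilon=C_1\delta$.

Finally, let $X$ be bounded. The correspondence $\{(a,z):d_M(\Psi(a),z)\le\varepsilon\}$ distorts distances by at most
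$$(\lambda-1)\operatorname{diam}X+3\varepsilon\le4C_1\delta r^{-1}\operatorname{diam}X,$$
where we used $\operatorname{diam}X>r$. The Gromov–Hausdorff distance is at most half the distortion of any correspondence [2, Theorem 7.3.25]. This proves (i) and completes the proof of the theorem. ∎

## References

[1] D. Bate, M. Hyde, R. Schul, *Uniformly rectifiable metric spaces: Lipschitz images, Bi-Lateral Weak Geometric Lemma and Corona Decompositions*, arXiv:2306.12933.

[2] D. Burago, Yu. Burago, S. Ivanov, *A Course in Metric Geometry*, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

[3] J. Cheeger, T. H. Colding, *On the structure of spaces with Ricci curvature bounded below. I*, J. Differential Geom. 46 (1997), 406–480.

[4] M. Gromov, *Metric Structures for Riemannian and Non-Riemannian Spaces*, Progress in Mathematics 152, Birkhäuser, 1999.

[5] C. Fefferman, S. Ivanov, Y. Kurylev, M. Lassas, H. Narayanan, *Reconstruction and interpolation of manifolds I: The geometric Whitney problem*, Found. Comput. Math. 20 (2020), 1035–1133; arXiv:1508.00674.

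[6] N. Gigli, I. Y. Violo, *Notes on the Cheeger and Colding version of the Reifenberg theorem for metric spaces*, arXiv:2406.13771.

[7] A. Katsuda, *Gromov's convergence theorem and its application*, Nagoya Math. J. 100 (1985), 11–48.

[8] E. R. Reifenberg, *Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type*, Acta Math. 104 (1960), 1–92.
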